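\documentclass[11pt,letterpaper]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{The threshold and order of $k$-clique percolation in spatial networks are set by the maximal connection length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
High-order $k$-clique percolation has been observed in human connectomes and reproduced in simulations of networks with limited connection length. We locate this transition rigorously in the limit of large mean degree. For every fixed $k\ge3$, the threshold is given by the norm of an explicit transfer operator, and the share of nodes in percolating clusters jumps there from zero to one. We also find the highest percolating order when that order diverges. At mean degree $c$ in dimension $d$, it is asymptotically $c/2^d$ at the shortest feasible maximal length $r_*$, and $\log c/(d\log(r/r_*))$ at any fixed larger ratio $r/r_*$. The decline begins within a window of relative width $1/c$, where it initially follows an explicit curve. These laws also hold for the equilibrium of the transitivity-driven rewiring model of the connectome, at every chemical potential that is sublinear in the network size.
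\end{abstract}

\section{Introduction}

Brain networks are embedded in space, and the cost of wiring keeps most of their connections short \cite{BS}. Clique percolation \cite{DPV} describes how dense groups of nodes in such a network overlap to form extended communities. In an Erd\H{o}s--R\'enyi graph with $N$ nodes and link probability $p$, cliques of a fixed order $k$ begin to percolate at $(k-1)Np^{k-1}=1$, as predicted in \cite{DPV} and proved in \cite{BR}. A large random network of bounded mean degree therefore has no percolation of any order $k\ge3$.

Tiselko, Dogonasheva, Myshkin and Valba \cite{source} found percolation up to $k=7$ in the hemispheres of human connectomes. They reproduced it in simulations of a $100$-node model, in which links are rewired to raise transitivity subject to a maximal length. High orders appeared in a limited range of that length. The analysis of this transition was left open.

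Recent studies have addressed parts of the problem. Sharp phase transitions for spatial clique and simplex percolation were established in \cite{HV,Pabst}, without determining the critical point. The closest work \cite{TVG} derived a scalar branching criterion for the local growth of clique clusters. It stressed that this criterion need not give the percolation point, which it located numerically. An asymptotically exact threshold is known for ordinary percolation, $k=2$ \cite{Pen93}. To our knowledge, none was known in a spatial network for any $k\ge3$.

In this paper, we obtain the threshold for every fixed $k\ge3$, every dimension $d\ge2$ and a general connection profile of bounded range. The criterion of \cite{TVG} turns out to be a two-step approximation to it. We then treat orders that grow with the degree, where branching arguments can fail, and find the highest order that percolates. Finally, we transfer both results to the equilibrium of the model in \cite{source}. All results are analytical.

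\section{Methods}

\subsection{$K$-clique percolation}

A \emph{$k$-clique} is a set of $k$ pairwise linked nodes. Throughout, $\ell=k-1$. Two $k$-cliques with $\ell$ common nodes are \emph{adjacent}, and the connected components of this relation are the \emph{$k$-clique clusters}. All $k$-subsets of a larger clique belong to one cluster.

\subsection{Network model}

We measure distance in units of the maximal connection length. The ball of radius $\rho$ about $z\in\mathbb R^d$ is $B(z,\rho)$, and $v$ is the volume of the unit ball. The dimension $d\ge2$ is fixed.

\paragraph{Independent links.}
Nodes form a Poisson process of intensity $\lambda$ in $\mathbb R^d$. Nodes at distance $s$ are linked independently with probability $p\,g(s)$, where $0<p\le1$. The \emph{profile} $g$ is nonincreasing, continuous at $0$ with $g(0)=1$, positive on $[0,1)$ and zero beyond $1$. The \emph{hard cutoff} is $g=\mathbf 1_{[0,1]}$. Its mean degree is $c=p\lambda v$.

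The order parameter $\phi(k)$ is the share of nodes in infinite $k$-clique clusters, that is, the probability that a node $o$ added at the origin belongs to one. It is nondecreasing in $p$ and nonincreasing in $k$. We write $k^*$ for the largest $k$ with $\phi(k)>0$, and ``whp'' for ``with probability tending to one''.

\paragraph{Rewired links.}
Place $N$ independent uniform nodes in a ball of volume $N/\lambda$, and call a pair \emph{allowed} if its distance is at most $1$. The dynamics of \cite{source} moves $M$ links among allowed pairs, with a Metropolis rule for the transitivity $\tau(G)\in[0,1]$ at chemical potential $\mu$. For uniformly proposed moves, its equilibrium on graphs with $M$ allowed links is
\begin{equation}\label{gibbs}
P_\mu(G)\propto e^{\mu\tau(G)}.
\end{equation}

\subsection{The transfer operator}

A \emph{face} is a tuple $S=(x_1,\dots,x_\ell)$ of points with diameter at most $1$. Let $S^{i,y}$ be $S$ with $x_i$ replaced by $y$. Define
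\[
w(S,y)=\prod_{i=1}^{\ell}g(|y-x_i|),\qquad
Tf(S)=\int_{\mathbb R^d}w(S,y)\sum_{i=1}^{\ell}f(S^{i,y})\,dy .
\]
Thus $T^m1(S)$ is the total weight of all \emph{trajectories} of $m$ replacements starting from $S$. By submultiplicativity,
\begin{equation}\label{sigma}
\sigma_k:=\lim_{m\to\infty}\|T^m1\|_\infty^{1/m}=\inf_m\|T^m1\|_\infty^{1/m}\le \ell v .
\end{equation}
Keeping all points in one small ball shows that $\sigma_k>0$.

\subsection{Auxiliary results}

\paragraph{Block argument.}
Suppose that each site of $\mathbb Z^d$ is bad with probability at most $\delta$, with a fixed range of dependence. For small $\delta$ there is almost surely no infinite path of bad sites, even with diagonal steps. Moreover, the origin lies in an infinite cluster of good sites with probability tending to one as $\delta\to0$ \cite{LSS}. The second conclusion also holds if the cluster is explored site by site and each site is good with conditional probability at least $1-\delta$ \cite{GM}.

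\paragraph{Covering.}
Given $\xi>0$ and a bounded region, there is a finite family of sets of volume at most $(1+\xi)v/2^d$ such that every set of diameter at most $1$ meeting the region lies in one of them. To see this, replace the set by the union of the cells of a fine grid that it meets, and apply the isodiametric inequality. This is the usual device for clique numbers of geometric graphs \cite{PenBook}.

\paragraph{Leaf removal.}
For $0<\beta\le e$, let
\begin{equation}\label{alpha}
\alpha(\beta)=\frac{2W+W^2}{2\beta},\qquad We^W=\beta,
\end{equation}
and let $\alpha(0)=1$. If $nq\to\beta\in[0,e]$, the largest independent set of the Erd\H{o}s--R\'enyi graph $G(n,q)$ has $(\alpha(\beta)+o(1))n$ nodes whp \cite{KS,GNS}.

A \emph{round} of leaf removal selects all nodes of degree at most one, then deletes them and their neighbours. From an isolated link, only the first endpoint in a fixed order is selected. The nodes selected in $t$ rounds form a subset of a maximum independent set. Whether a node is selected depends only on its neighbourhood of radius $2t$. For each $\xi>0$ there is a $t$ for which whp at most $\xi n$ nodes remain, so at least $(\alpha(\beta)-2\xi)n$ are selected.

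We recall the Karp--Sipser argument for the last statement. The local limit of the graph is the Poisson($\beta$) branching tree. Call a node of this tree $t$-free if all its children are $(t-1)$-covered, and $t$-covered if it has a $t$-free child. No node is $0$-covered. By induction, the two properties are exclusive, a $t$-free node is never deleted before its parent, and a $t$-covered node is deleted by round $t$. A $t$-free root is also deleted by then. The probability of being $t$-free obeys $f_{t+1}=\exp(-\beta e^{-\beta f_t})$ with $f_0=0$. For $\beta\le e$ this increasing map has a unique fixed point, which satisfies $f=e^{-\beta f}$. The root therefore survives with probability at most $e^{-\beta f_t}-f_t\to0$.

\section{Results}

We first determine the threshold for a fixed clique order and describe the constant in it. We then find the highest percolating order when it diverges. In the last subsection, we pass to the rewiring model and express the results through the maximal connection length.

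\subsection{The transfer operator determines the threshold of every fixed clique order.}

\begin{theorem}\label{fixed}
Fix $k\ge3$, a profile $g$ and $\varepsilon\in(0,1)$. Let $\lambda\to\infty$ and put $R=\lambda p^{k-1}\sigma_k$.
\begin{enumerate}
\item[(a)] If $R\le1-\varepsilon$, then $\phi(k)=0$ for all large $\lambda$.
\item[(b)] If $R\ge1+\varepsilon$, then $\phi(k)\to1$.
\end{enumerate}
In particular, $p_c(k)\sim(\lambda\sigma_k)^{-1/(k-1)}$.
\end{theorem}

A similar jump of the node share occurs in Erd\H{o}s--R\'enyi graphs \cite{LDW}. Our proof follows \cite{Pen93} in combining a branching process with a block argument. The treatment of surplus links and of previously tested faces adapts ideas of \cite{BR}. The additional difficulty is that the ability of a face to grow depends on its shape, which it passes on in part to its descendants.

\paragraph{Faces can be steered without reducing their growth rate.}
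For $\rho>0$, let $A(z)$ be the set of faces contained in $B(z,\rho)$.

\begin{lemma}\label{steer}
For every $\sigma'\in(0,\sigma_k)$ there are $\rho\in(0,1/4)$ and $c_0>0$ such that, for each $t\ge1$ and some $z_t\ne0$,
\[
T^{t+2\ell}\mathbf 1_{A(z_t)}\ge c_0\,t^{-d}(\sigma')^t\quad\text{on }A(0).
\]
\end{lemma}

\begin{proof}
Choose $\eta\in(0,1/2)$ with $(1-\eta)^{d+\ell}\sigma_k\ge\sigma'$. Then choose $\rho\le\eta/8$ with $g(\rho/\eta)\ge1-\eta$. Considering $s\ge\rho/\eta$ and $s<\rho/\eta$ separately gives
\begin{equation}\label{shrink}
g\big((1-\eta)s+\rho\big)\ge(1-\eta)g(s)\qquad(s\ge0).
\end{equation}
By \eqref{sigma}, some face $S=(x_1,\dots,x_\ell)$ with $x_1=0$ has $T^t1(S)\ge\sigma_k^t/2$. For each trajectory from $S$, multiply the first point of its final face by $1-\eta$. The result lies in $B(0,t+1)$, which is covered by $O(t^d)$ balls of radius $\rho$ with nonzero centres. For one of these balls, $B(z_t,\rho)$, the corresponding family of trajectories has weight at least a constant times $t^{-d}\sigma_k^t$.

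Starting from any face in $A(0)$, proceed in three stages.
\begin{enumerate}
\item For $i=1,\dots,\ell$, replace the $i$th point by a point of $B((1-\eta)x_i,\rho)$.
\item Follow a trajectory of the chosen family, with every new point multiplied by $1-\eta$.
\item Replace the $\ell$ points in turn by points of $B(z_t,\rho)$.
\end{enumerate}
During stage 2, each point is within $\rho$ of its scaled counterpart. By \eqref{shrink} and the change of variables, each step keeps at least a fraction $(1-\eta)^{\ell+d}$ of its weight. In stages 1 and 3, all distances are at most $1-\eta+3\rho\le1-\eta/2$. Each of these $2\ell$ steps thus has weight at least $g(1-\eta/2)^\ell v\rho^d>0$. Multiplying these bounds proves the lemma.
\end{proof}

\paragraph{Below the threshold, long chains of cliques are rare.}
The task is to control chains that return to nodes they have already used.

\begin{proof}[Proof of Theorem \ref{fixed}(a)]
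By monotonicity take $R=1-\varepsilon$, so that $a=\lambda p^\ell$ is constant. Call distinct $k$-cliques $K_0,\dots,K_m$ a \emph{proper chain} if each $F_t=K_{t-1}\cap K_t$ has $\ell$ nodes and $F_{t+1}\ne F_t$. Write $K_t=F_t\cup\{y_t\}$. Then $F_{t+1}$ arises from $F_t$ by replacing one node with $y_t$. Step $t$ is \emph{fresh} if $y_t$ lies in no earlier clique, and \emph{old} otherwise. The links of $K_0$ and the links from a fresh $y_t$ to $F_t$ are \emph{regular}. All other links of the cliques are \emph{surplus}.

A proper chain with $j$ surplus links has at most $j\binom{\ell+j}{\ell}$ old steps. Indeed, order the nodes by first appearance, and let $y$ be the last node of the clique $K$ of an old step. Since $K\ne K_0$, the node $y$ entered at some fresh step $s$. Since $K\ne K_s$, it has a surplus link to an earlier node. There are at most $j$ such nodes $y$. Each has at most $\ell+j$ earlier neighbours in the chain, and the rest of $K$ is chosen among them.

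Put $J=\ell(k+2)$ and $\theta=1-\varepsilon/2$. Let $m=O(\log\lambda)$ be the least integer with $\theta^m\le\lambda^{-k-2}$. Truncate a proper chain of $m$ steps as soon as it has at least $J$ surplus links, if this happens. The resulting chain has $O(1)$ old steps. It has either at least $J$ surplus links or $m-O(1)$ fresh steps.

We bound the expected number of truncated chains with $K_0$ meeting a given unit cube, using the Mecke formula \cite{LP}. The labelled nodes of $K_0$ contribute at most $(3^d\lambda)^k$. There are $m^{O(1)}$ ways to specify the length, the times of the old steps, and for each old step the label of the entering node and the position it takes in the face. For each specification, the fresh steps form $O(1)$ runs, which we integrate from last to first. A run of $t$ steps from a face $F$, with its regular links, contributes
\[
a^tT^t1(F)\le C\theta^t,
\]
where $C$ is independent of $F$ and $t$ by \eqref{sigma}. Each surplus link contributes a further factor of at most $p$. The expectation is therefore at most
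\[
(3^d\lambda)^k\,m^{O(1)}\,(p^J+\theta^m)\le\lambda^{-2}m^{O(1)} .
\]

Tile space with cubes of side $m+2$. Call a cube bad if it meets the first clique of a proper chain of $m$ steps. This event has probability $o(1)$ and depends only on the graph within distance $m+1$ of the cube. An infinite cluster contains an infinite geodesic of adjacent cliques, because every clique has finitely many neighbours. Every segment of a geodesic is a proper chain, so the geodesic yields an infinite path of bad cubes. The block argument excludes this for large $\lambda$.
\end{proof}

\paragraph{Above the threshold, almost every node joins an infinite cluster.}
We construct a branching process of faces that spreads through space, and then embed it in the network.

\begin{proof}[Proof of Theorem \ref{fixed}(b)]
Take $R=1+\varepsilon$, so that $a=\lambda p^\ell$ is constant and $p\to0$. Choose $\xi>0$ and $a'$ with $1/\sigma_k<a'<(1-\xi)a$.

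\emph{Branching.} Let a face $S$ generate a Poisson process of points $y$ with intensity $a'w(S,y)$. Each $y$ gives the $\ell$ children $S^{i,y}$. The mean operator of this process is $a'T$. Apply Lemma \ref{steer} with $a'\sigma'>1$ and $t$ large, and put $m=t+2\ell$ and $u=|z_t|$. By invariance under rigid motions, a face in $A(z)$ has on average at least $8$ descendants in $A(z')$ in generation $m$ whenever $|z-z'|=u$.

A \emph{trial} at a site $z$ of the planar lattice $u\mathbb Z^2\subset\mathbb R^d$ runs $m$ generations from $\nu$ faces in $A(z)$. It is abandoned if more than $Q$ faces appear. Otherwise it succeeds if, for each of the four neighbours $z'$, generation $m$ has at least $4\nu$ faces in $A(z')$. We can then assign disjoint sets of $\nu$ faces to the four neighbours. Offspring numbers are dominated by $\ell$ times a Poisson($a'v$) variable, so the four counts have variance $O(\nu)$. Given $\delta>0$, Chebyshev's and Markov's inequalities provide constants $\nu$ and $Q$ for which a trial succeeds with probability at least $1-\delta$, whatever its initial faces.

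Begin at the origin, and run at most one trial per site, using faces from a successful neighbour. By the block argument, this procedure continues forever with probability tending to one as $\delta\to0$.

\emph{Initial faces.} Split the nodes at random into $\nu$ layers of intensity $\xi\lambda/\nu$ and a main layer of intensity $(1-\xi)\lambda$. In each small layer, the number of neighbours of $o$ in $B(0,\rho)$ is whp of order $\lambda p$. They are linked independently with probability at least $p\,g(2\rho)$. The graph $G(N,q)$ contains an $\ell$-clique whp if $Nq^{(\ell-1)/2}\to\infty$ \cite{JLR}. Here
\[
\lambda p\cdot p^{(\ell-1)/2}=a\,p^{-(\ell-1)/2}\to\infty,
\]
because $\ell\ge2$. So whp there are $\nu$ disjoint faces in $A(0)$, each forming a $k$-clique with $o$.

\emph{Embedding.} To \emph{test} a face $S$ of discovered nodes, reveal the undiscovered nodes of the main layer that are linked to all of $S$. Each child face contains a newly discovered node, and all faces produced are distinct as sets.

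Regard the links from an undiscovered node to the discovered nodes as its mark. By the marking and restriction theorems \cite{LP}, given the history, the nodes revealed by testing $S$ form a Poisson process. Its intensity at $y$ is $(1-\xi)\lambda$ times the probability that $y$ is linked to all of $S$, but not to all of any face $S'$ tested earlier. Each such $S'$ has a node outside $S$. Given the links to $S$, the node $y$ is thus linked to all of $S'$ with probability at most $p$.

A trial tests at most $Q$ faces, all within distance $m+1$ of its site. Hence at most $Q'$ tested faces are within reach of $y$, with $Q'$ independent of $\lambda$. For large $\lambda$ the intensity is at least
\[
(1-\xi)\,a\,w(S,y)\,(1-Q'p)\ge a'w(S,y).
\]
Thinning the revealed nodes therefore realizes the branching procedure exactly. Every clique it produces is connected to one of the $\nu$ initial cliques containing $o$. If the procedure never stops, one of those lies in an infinite cluster. Let $\lambda\to\infty$ and then $\delta\to0$.
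\end{proof}

\paragraph{The threshold constant obeys a variational principle.}
Let $\pi$ be the probability law on faces, taken up to translation, with density proportional to $\prod_{i<j}g(|x_i-x_j|)$. It describes the shape of a typical $\ell$-clique. Inner products below are in $L^2(\pi)$.

\begin{proposition}\label{norm}
The operator $T$ is self-adjoint on $L^2(\pi)$, and
\[
\sigma_k=\|T\|=\sup_{f\ne0}\frac{\langle f,Tf\rangle}{\langle f,f\rangle}.
\]
For the hard cutoff, $\sigma_k\ge(k-1)v/2^d$, and $\sigma_k\sim(k-1)v/2^d$ as $k\to\infty$.
\end{proposition}

\begin{proof}
In the $i$th term of $\langle f,Th\rangle$, the weight is the product of $g$ over all pairs among $x_1,\dots,x_\ell,y$. Exchanging $x_i$ and $y$ shows that $T$ is symmetric. It is bounded because $T1\le\ell v$. For bounded $f$ with $\langle f,f\rangle=1$, Jensen's inequality gives
\[
\langle f,T^2f\rangle^m\le\langle f,T^{2m}f\rangle\le\|f\|_\infty^2\|T^{2m}1\|_\infty ,
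\]
so $\|T\|\le\sigma_k$. Shapes of faces in $A(0)$ have positive $\pi$-measure. Lemma \ref{steer} then gives $\liminf_m\langle1,T^m1\rangle^{1/m}\ge\sigma_k$, so $\|T\|\ge\sigma_k$. The norm equals the stated supremum because $T$ preserves positivity.

For the hard cutoff, keeping all points in a ball of diameter $1$ gives the lower bound. Conversely, consider $m$ replacements. At most $m^2\ell^{m-1}$ sequences of replaced positions contain a repetition, and each has weight at most $v^m$. For the other sequences, the $m$ new points have diameter at most $1$ and the first lies in $B(x_1,1)$. By the covering,
\[
(\sigma_k/\ell)^m\le C_\xi\big((1+\xi)v/2^d\big)^m+m^2v^m/\ell .
\]
Let $k\to\infty$, then $m\to\infty$, then $\xi\to0$.
\end{proof}

For large fixed $k$, the threshold is thus approximately the Erd\H{o}s--R\'enyi one, with $N$ replaced by
\begin{equation}\label{n}
n=\lambda v/2^d ,
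\end{equation}
the mean number of nodes in a ball whose \emph{diameter} is the maximal connection length.

As an example, take $d=k=3$ and the hard cutoff. A face is a link, whose length $s$ has density $3s^2$ under $\pi$. Bipolar coordinates give
\[
Tf(s)=\frac{3v}{2s}\int_0^1\big[\min(1,s+u)^2-(s-u)^2\big]\,u f(u)\,du .
\]
For $f(s)=1-2s/3$ we obtain $Tf/v=1-s/2-s^2/3+s^3/8+s^4/30$, which is at most $1.04f$ on $[0,1]$. Iterating this inequality, and evaluating the Rayleigh quotient of $f$, gives
\[
1.0081<\frac{1355}{1344}\le\frac{\sigma_3}{v}\le1.04 .
\]
In our notation, the criterion of \cite{TVG} replaces $\sigma_k$ by $\langle1,T^2 1\rangle/\langle1,T1\rangle$. Here $T1/v=2-3s/2+s^3/8$, so this ratio is $\frac{6347}{6300}v<1.0075\,v$. The scalar criterion is close in this example, but it is not asymptotically exact.

\subsection{The highest percolating order is governed by the missing short links.}

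We now use the hard cutoff and let $k$ grow. With $n$ as in \eqref{n}, put
\[
\beta=n\log(1/p).
\]
For $p$ near one, $\beta$ is approximately the mean number of links that a node lacks inside a ball of diameter $1$.

\begin{theorem}\label{high}
Let $n\to\infty$ in one of the following regimes:
\begin{enumerate}
\item[(i)] $\beta\to\beta_0\in[0,e]$, with $\kappa:=\alpha(\beta_0)\,n$ and $\alpha$ given by \eqref{alpha};
\item[(ii)] $\beta\to\infty$, with $\kappa:=\log\beta/\log(1/p)\to\infty$.
\end{enumerate}
Fix $\varepsilon\in(0,1)$. Then $\phi(k)\to1$ for $k\le(1-\varepsilon)\kappa$, and eventually $\phi(k)=0$ for $k\ge(1+\varepsilon)\kappa$. In particular, $k^*\sim\kappa$.
\end{theorem}

Regime (i) includes the ordinary random geometric graph, $p=1$. Its critical mean degree is therefore asymptotic to $2^dk$ as $k\to\infty$. Regime (ii) includes every constant $p<1$.

Theorem \ref{high} cannot be obtained by extrapolating Theorem \ref{fixed}. For $\beta=n^\gamma$ with $0<\gamma<1$, the large solution of $(k-1)np^{k-1}=1$ overestimates $k^*$ by the asymptotic factor $(2-\gamma)/\gamma$.

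\paragraph{When few links are missing, a nearly maximum clique can slide through space.}
The proof uses the stability of local algorithms under small changes of the graph, a property exploited for a different purpose in \cite{GS}.

\begin{proof}[Proof of Theorem \ref{high}(i)]
Give every pair of nodes, at any distance, an independent \emph{veto} with probability $q=1-p$. A pair is linked if it is within distance $1$ and has no veto. Note that $nq\to\beta_0$, and that every clique is an independent set of the veto graph.

Let $k\ge(1+\varepsilon)\kappa$. By the covering, each clique meeting a given unit cube lies in one of finitely many fixed sets. Whp each of these holds at most $(1+2\xi)n$ nodes. One extra node raises the independence number by at most one, so whp these cliques have at most $(\alpha(\beta_0)+3\xi)n$ nodes. For small $\xi$ this is less than $k$. Call a unit cube bad if a $k$-clique meets it. The block argument gives $\phi(k)=0$.

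Now let $k\le(1-\varepsilon)\kappa$ and $\xi=\varepsilon\alpha(\beta_0)/3$. For a ball $U$ of diameter $1$, let $I(U)$ be the set selected by $t$ rounds of leaf removal in the veto graph on $U$. Ties are broken by the lexicographic order of positions. Then $I(U)$ is a clique, and we can fix $t$ so that $|I(U)|\ge(\alpha(\beta_0)-\xi)n$ whp.

Let $U'$ be a translate of $U$ by a distance $\delta$. A node of $I(U)\setminus I(U')$ must be joined to a node in $U\triangle U'$ by a veto path of length at most $2t$ inside $U\cup U'$. The region $U\triangle U'$ holds $O(\delta n)$ nodes on average. So the expected number of these paths is at most $C_t\delta n$, with $C_t$ independent of $\delta$. Its variance is $O(n)$, because only intersecting pairs of paths contribute and $nq$ is bounded. Fix $\delta$ with $1/\delta$ an integer and $2C_t\delta\le\xi$. Then whp
\begin{equation}\label{overlap}
|I(U)\cap I(U')|\ge(\alpha(\beta_0)-2\xi)n\ge k .
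\end{equation}
In that case, all $k$-subsets of $I(U)$ and of $I(U')$ lie in one cluster.

Slide the centre of $U$ in steps of length $\delta$ from $z\in\mathbb Z^2$ to each of its four neighbours. Call $z$ good if \eqref{overlap} holds at all $4/\delta$ steps. This event has bounded range and holds whp. By the block argument, the clique $I(B(0,1/2))$ is whp part of an infinite cluster. Whp it has at least $k+\xi n$ nodes, while $o$ has a bounded expected number of vetoes in $B(0,1/2)$. So whp $o$ is linked to at least $k-1$ of its nodes and joins the same cluster.
\end{proof}

\paragraph{When many links are missing, only cliques of greedily attainable size can travel.}
The same size limits the connectivity of independent sets in Erd\H{o}s--R\'enyi graphs \cite{CE}. Our upper bound adapts the multiple-overlap counting of \cite{RV,Wein} to chains of cliques in space.

\begin{proof}[Proof of Theorem \ref{high}(ii)]
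Note that $p^\kappa=1/\beta$ and $n/\kappa=\beta/\log\beta$.

First let $k=\lfloor(1-\varepsilon)\kappa\rfloor$. Take a planar layer of cubic cells of side $h=(d+3)^{-1/2}$, so that the union of two neighbouring cells has diameter $1$. We explore the cells one at a time, each at most once, keeping a list of at most $\ell$ nodes. Scan the nodes of the current cell in random order. Accept a node if it is linked to the whole list. Then append it, and drop the oldest entry if the length exceeds $\ell$. The cell is good if at least $k$ nodes are accepted. The cell of the origin starts with the list $(o)$. Every other cell starts with the final list of a good neighbour, which lies inside that neighbour.

No pair is inspected twice. Given the past, the number of accepted nodes thus dominates a Poisson variable with mean $\lambda h^dp^k$. This mean, divided by $k$, is at least a constant times
\[
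\frac n\kappa\,\beta^{-(1-\varepsilon)}=\frac{\beta^{\varepsilon}}{\log\beta}\to\infty .
\]
So each cell is good with conditional probability $1-o(1)$. The $k$-cliques produced belong to one cluster containing $o$, and the block argument gives $\phi(k)\to1$.

Next let $k=\lceil(1+\varepsilon)\kappa\rceil$, $b=\lceil\varepsilon k/4\rceil$ and $L=\lceil24/\varepsilon^2\rceil$. A \emph{ladder} is a sequence of $k$-cliques $C_0,\dots,C_L$ in which each $C_j$, $j\ge1$, has exactly $b$ nodes outside $C_0\cup\dots\cup C_{j-1}$.

Every clique $C_0$ of an infinite cluster starts a ladder. Indeed, given $C_0,\dots,C_{j-1}$, follow a chain of adjacent cliques from $C_0$ to a clique disjoint from their union. The number of nodes outside the union goes from $0$ to $k$ in steps of at most one, so at some point it equals $b$.

To count ladders, choose the $k-b$ earlier nodes of $C_j$, in at most $2^{k+Lb}$ ways. Its $b$ new nodes lie within distance $1$ of the first of these, and must be linked to all of them. The required links are different for different $j$. The expected number $E$ of ladders with $C_0$ meeting a given unit cube therefore satisfies
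\[
E\le\frac{(3^d\lambda)^k}{k!}\left[2^{k+Lb}\,\frac{(\lambda v)^b}{b!}\,p^{\,b(k-b)}\right]^L .
\]
Both $\lambda/k$ and $\lambda/b$ are $O(\beta)$. Also $(1-\varepsilon/4)(1+\varepsilon)\ge1+\varepsilon/2$, so eventually $(k-b)\log(1/p)\ge(1+\varepsilon/3)\log\beta$. Using $j!\ge(j/e)^j$, we get
\[
\log E\le k\log\beta-\frac{\varepsilon}{3}Lb\log\beta+O(k)\le-k\log\beta+O(k)\to-\infty ,
\]
where the implied constants depend only on $d$ and $\varepsilon$.

Call a unit cube bad if it meets the first clique of a ladder. This event has probability $o(1)$ and is determined within the fixed distance $L+1$ of the cube. Every cube meeting an infinite cluster is bad, so the block argument gives $\phi(k)=0$.
\end{proof}

\subsection{The rewiring model has the same dependence on connection length.}

\paragraph{A sublinear chemical potential leaves the order parameter unchanged.}
Let $\Phi_{N,s}(k)$ be the share of nodes of the rewiring model that lie in $k$-clique clusters with at least $s$ nodes. Let $\phi_s(k)$ be the probability that $o$ lies in such a cluster in the independent model with the hard cutoff. Since $o$ belongs to finitely many clusters, $\phi_s(k)\downarrow\phi(k)$ as $s\to\infty$.

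\begin{theorem}\label{mu}
Fix $\lambda>0$, $p\in(0,1)$ and $s\ge k$. Let $N\to\infty$ with $2M/N\to p\lambda v$ and $\mu=o(N)$. Under the equilibrium \eqref{gibbs}, $\Phi_{N,s}(k)\to\phi_s(k)$ in probability.
\end{theorem}

\begin{proof}
The number $H$ of allowed pairs satisfies $2H/N\to\lambda v$ in probability, so $M/H\to p$. Condition on the positions. Let $P$ retain each allowed pair independently with probability $M/H$. Under $P$, the most likely number of links is $M$, so it has probability at least $1/(H+1)$. Since $0\le\tau\le1$, every event $\mathcal E$ satisfies
\begin{equation}\label{compare}
P_\mu(\mathcal E)\le(H+1)\,e^{|\mu|}\,P(\mathcal E).
\end{equation}

Whether a node lies in a cluster with at least $s$ nodes is determined within distance $s$ of it. Call a node \emph{crowded} if more than $\Delta$ nodes lie within distance $2s$ of it. Given $\xi>0$, fix $\Delta$ so that whp at most $\xi N$ nodes are crowded. Let $Y$ count the uncrowded nodes in clusters with at least $s$ nodes. Changing one pair changes $Y$ by at most $\Delta$. The bounded differences inequality \cite{JLR} gives
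\[
P\big(|Y-E_PY|>\xi N\big)\le2\exp\!\left(-\frac{2\xi^2N^2}{H\Delta^2}\right).
\]
This is exponentially small in $N$. By \eqref{compare}, the same event has probability $o(1)$ under $P_\mu$.

Replacing $M/H$ by $p$ changes $E_PY$ by at most $\Delta H|M/H-p|=o(N)$. Restoring the crowded nodes changes it by at most $\xi N$. The resulting expectation is a sum, over the nodes, of a bounded local function of the positions. Divided by $N$, it converges in probability to $\phi_s(k)$, by the law of large numbers for local functionals \cite{PY}. Since $\xi$ is arbitrary, the theorem follows.
\end{proof}

\paragraph{The phase diagram at fixed mean degree.}
Fix the density of nodes in space and the mean degree $c$, and vary the maximal connection length $r$. The shortest feasible value, $r_*$, is the radius of a ball holding $c$ nodes on average. For $r\ge r_*$ we have $p=(r_*/r)^d$ and $\lambda v=c/p$. Hence
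\[
R=\frac{c\,\sigma_k}{v}\Big(\frac{r_*}{r}\Big)^{d(k-2)},\qquad
\beta=\frac{cd}{2^d}\Big(\frac r{r_*}\Big)^d\log\frac r{r_*}.
\]
Substitution into Theorems \ref{fixed} and \ref{high} gives the following result.

\begin{corollary}\label{length}
For the hard cutoff, the following hold as $c\to\infty$.
\begin{enumerate}
\item[(a)] A fixed order $k\ge3$ percolates up to the critical length
\[
r_c(k)\sim r_*\,(c\,\sigma_k/v)^{1/(d(k-2))}.
\]
\item[(b)] If $r=r_*(1+y/c)$ with fixed $0\le y\le2^de/d$, then $k^*\sim\alpha(dy/2^d)\,c/2^d$.
\item[(c)] If $r/r_*>1$ is fixed, then $k^*\sim\log c\,/\,\big(d\log(r/r_*)\big)$.
\end{enumerate}
\end{corollary}

By Theorem \ref{mu}, for $r>r_*$ and $\mu=o(N)$ the same conclusions hold in the rewiring model. The limits are taken in the order $N\to\infty$, $s\to\infty$, $c\to\infty$.

\section{Discussion}

\paragraph{A length constraint alone produces high-order percolation.}
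Every fixed order percolates at a mean degree that does not depend on the network size, provided that connections are short enough. No preference for triangles is needed, and a sublinear chemical potential does not move the transition. In three dimensions, the order reaches $c/8$ asymptotically when nearly all allowed pairs are linked. It is only logarithmic in $c$ once the maximal length exceeds $r_*$ by a fixed percentage. The case $p=1$ also gives a ceiling of $(1+o(1))n$ on the order for every wiring rule that respects the length limit on these nodes.

\paragraph{The reported percolation window lies near the shortest feasible length.}
The simulations of \cite{source} use $100$ nodes and $1000$ links in the three-dimensional unit ball, and find the highest order near $r=0.7$. For independent uniform positions, the expected number of allowed pairs is
\[
\binom{100}{2}\Big(r^3-\frac{9r^4}{16}+\frac{r^6}{32}\Big).
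\]
This equals $1000$ at $r\approx0.69$ and is about $1048$ at $r=0.7$. The observed optimum thus lies where the links can fill nearly all allowed pairs, in agreement with Corollary \ref{length}. The comparison is qualitative, since a network of this size has strong boundary effects.

\paragraph{Some regimes remain open.}
For $e<\beta_0<\infty$, we have not determined the limit of $k^*/n$. Theorem \ref{mu} concerns equilibrium with $\mu=o(N)$. It does not cover a stronger bias, or dynamics stopped at a prescribed transitivity as in the simulations of \cite{source}. Our order parameter counts nodes in unbounded clusters, and we have not proved that it is the limiting share of the single largest cluster of a finite network. Whether real connectomes lie near the shortest feasible length is an empirical question.

\section{Conclusion}

At large degree, clique percolation under a constraint on connection length obeys exact asymptotic laws. A fixed order percolates when $\lambda p^{k-1}\|T\|$ exceeds one. The highest percolating order falls from linear to logarithmic in the degree as the constraint is relaxed. These results prove that the length constraint creates a transition of the kind seen in simulations of connectome models, and they give its location.

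\begin{thebibliography}{99}
\bibitem{BS} E.~Bullmore and O.~Sporns. The economy of brain network organization. \emph{Nat. Rev. Neurosci.} 13 (2012), 336--349.
\bibitem{DPV} I.~Der\'enyi, G.~Palla and T.~Vicsek. Clique percolation in random networks. \emph{Phys. Rev. Lett.} 94 (2005), 160202.
\bibitem{BR} B.~Bollob\'as and O.~Riordan. Clique percolation. \emph{Random Struct. Algorithms} 35 (2009), 294--322.
\bibitem{source} V.~Tiselko, O.~Dogonasheva, A.~Myshkin and O.~Valba. Interaction of functional brain networks is formed by $k$-clique percolation in the human structural connectome. arXiv:2210.07218.
\bibitem{HV} C.~Hirsch and D.~Valesin. Face and cycle percolation. arXiv:2212.06243.
\bibitem{Pabst} D.~Pabst. Percolation in the marked stationary Random Connection Model for higher-dimensional simplicial complexes. arXiv:2506.15038.
\bibitem{TVG} V.~Tiselko, O.~Valba and A.~Gorsky. Griffiths phase in clique percolation in random geometric graphs. arXiv:2608.01487.
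\bibitem{Pen93} M.~D.~Penrose. On the spread-out limit for bond and continuum percolation. \emph{Ann. Appl. Probab.} 3 (1993), 253--276.
\bibitem{LSS} T.~M.~Liggett, R.~H.~Schonmann and A.~M.~Stacey. Domination by product measures. \emph{Ann. Probab.} 25 (1997), 71--95.
\bibitem{GM} G.~R.~Grimmett and J.~M.~Marstrand. The supercritical phase of percolation is well behaved. \emph{Proc. R. Soc. Lond. A} 430 (1990), 439--457.
\bibitem{PenBook} M.~Penrose. \emph{Random Geometric Graphs}. Oxford University Press, 2003.
\bibitem{KS} R.~M.~Karp and M.~Sipser. Maximum matchings in sparse random graphs. \emph{Proc. 22nd FOCS} (1981), 364--375.
\bibitem{GNS} D.~Gamarnik, T.~Nowicki and G.~Swirszcz. Maximum weight independent sets and matchings in sparse random graphs. Exact results using the local weak convergence method. \emph{Random Struct. Algorithms} 28 (2006), 76--106.
\bibitem{LDW} M.~Li, Y.~Deng and B.-H.~Wang. Clique percolation in random graphs. arXiv:1508.01878.
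\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2018.
\bibitem{JLR} S.~Janson, T.~{\L}uczak and A.~Ruci\'nski. \emph{Random Graphs}. Wiley, 2000.
\bibitem{GS} D.~Gamarnik and M.~Sudan. Limits of local algorithms over sparse random graphs. \emph{Ann. Probab.} 45 (2017), 2353--2376.
\bibitem{CE} A.~Coja-Oghlan and C.~Efthymiou. On independent sets in random graphs. \emph{Random Struct. Algorithms} 47 (2015), 436--486.
\bibitem{RV} M.~Rahman and B.~Vir\'ag. Local algorithms for independent sets are half-optimal. \emph{Ann. Probab.} 45 (2017), 1543--1577.
\bibitem{Wein} A.~S.~Wein. Optimal low-degree hardness of maximum independent set. \emph{Math. Stat. Learn.} 4 (2021), 221--251.
\bibitem{PY} M.~D.~Penrose and J.~E.~Yukich. Weak laws of large numbers in geometric probability. \emph{Ann. Appl. Probab.} 13 (2003), 277--303.
\end{thebibliography}

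\end{document}
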